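# First order transition to the striped phase of the non-commutative λφ⁴ model in d = 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three dimensional λφ⁴ model with two non-commutative spatial coordinates, regularized as a twisted hermitean matrix model. Simulations suggested that its transition from disorder to stripes is of second order, whereas a self-consistent one-loop approximation predicts first order. We settle this question in the weak coupling limit. We prove that the Hartree free energy becomes exact in the transition region, with an error bound that is uniform in the matrix size and therefore holds in the double scaling limit. The limiting free energy has a kink, so the transition is of first order. We determine the critical mass, the discontinuities, and the propagator near its minimum in both phases. The gap of the disordered phase does not close, and the ordered field is locally a single stripe pattern.

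## 1 Non-commutative field theory

Coordinates that fail to commute go back to Snyder [1], and they returned to particle physics through string theory [2]. The simplest setting is a plane with $[\hat x_1,\hat x_2]=i\vartheta$, supplemented by an ordinary Euclidean time. Fields on this non-commutative (NC) space multiply like matrices, so their diagrams split into planar and non-planar ones. The non-planar diagrams turn ultraviolet divergences into infrared singularities [3].

This UV/IR mixing also ties the two cutoffs together. On an $N\times N$ lattice of spacing $a$ one has $\vartheta=Na^2/\pi$ [4]. A continuum limit at fixed $\vartheta$, the *double scaling limit*, is thus also a limit of infinite volume.

### 1.1 The striped phase of the λφ⁴ model

In the λφ⁴ model the non-planar tadpole moves the minimum of the dispersion relation to a ring of non-zero momenta. Gubser and Sondhi [5] treated this effect in a Hartree approximation, in detail for $d=4$ and with remarks on other dimensions. Following Brazovskii [6], they predicted that at weak coupling

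- the ordered phase consists of stripes with a single wave vector;
- fluctuations on the ring make the transition to this phase first order.

Bietenholz, Hofheinz and Nishimura [7] simulated the model in $d=3$. They found the striped phase and gave numerical evidence that it survives a double scaling limit. Seeing no hysteresis, they took the transition to be of second order. Related studies used a variational ansatz [8], an approximate eigenvalue model [9], and simulations in $d=2$ [10]. A rigorous construction exists in $d=2$ with an additional harmonic potential [11]. We know of no controlled determination of the order of the transition in $d=3$.

Here we provide one at weak coupling. The mechanism and the form of the Hartree equations are those of refs. [5, 6]. What is new is the proof that these equations are exact for the one-component matrix model, uniformly in both cutoffs, together with all constants.

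Several ideas are taken from elsewhere. The ultraviolet modes are handled by the variational method of Barashkov and Gubinelli [12, 13], which we adapt to matrix fields. The pairing of four momenta on a circle is known from Fourier analysis and from Fermi liquids [14], and we measure the remainder in a norm of Gowers type [15]. The condensate is identified through a noisy observation of the field, as in the measure decompositions of Eldan and of El Alaoui and Montanari [16].

## 2 The matrix model formulation

We use the action of ref. [7] with $N$ odd and $N$ periodic time slices,

$$S=N\,{\rm Tr}\sum_{t=1}^N\Big[\tfrac12\sum_{j=1}^2\big(\Gamma_j\hat\phi(t)\Gamma_j^\dagger-\hat\phi(t)\big)^2+\tfrac12\big(\hat\phi(t+1)-\hat\phi(t)\big)^2+\tfrac{m^2}{2}\hat\phi(t)^2+\tfrac\lambda4\hat\phi(t)^4\Big].$$

The $\hat\phi(t)$ are hermitean $N\times N$ matrices. The shift and clock matrices obey $\Gamma_1\Gamma_2=e^{-i\pi(N+1)/N}\Gamma_2\Gamma_1$.

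### 2.1 Physical units

We choose the unit of length so that the ring has radius 1. This fixes the lattice spacing $a$, the coupling $g$ and the box size $R$,

$$a=\tfrac12(\lambda/N)^{1/3},\qquad g=\lambda/a=2(N\lambda^2)^{1/3},\qquad R=Na,\qquad \vartheta=\frac{g}{8\pi}.$$

The double scaling limit is $N\to\infty$ at fixed $g$, and its dimensionless parameter is $g\sqrt\vartheta\propto g^{3/2}$. Throughout we assume that $g$ is small and that

$$N\lambda=Rg\ge1 .\tag{2.1}$$

The latter holds for large $N$ in this limit, and it implies $a\le g^2/8$.

We put $L=\ln(1/g)$. Constants $c$, and those in $O(\cdot)$, do not depend on $N$ or $g$. The notation $A\lesssim B$ means $A\le cL^cB$.

With $\hat\phi=\sqrt a\,\phi$, $V=R^3$ and ${\rm tr}=N^{-2}\sum_t{\rm Tr}$, the action reads

$$S=V\,{\rm tr}\Big[\tfrac12\phi\,(\hat k^2+m^2/a^2)\,\phi+\tfrac g4\phi^4\Big],\qquad \hat k^2=\frac4{a^2}\sum_\mu\sin^2\frac{ak_\mu}2 .$$

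Here $k=(\omega,p)$ runs over the Brillouin zone with $p=2\pi n/R$, and we write $\int_k=V^{-1}\sum_k$. We expand $\phi=\sum_k\phi_ke_k$ in the orthonormal plane waves

$$e_k(t)=e^{i\omega at}e^{2\pi in_1n_2/N}\,\Gamma_2^{-2n_1}\Gamma_1^{2n_2}.$$

They satisfy

$$e_le_k=e^{\frac i2\vartheta(l_2p_1-l_1p_2)}e_{l+k}=e^{il\cdot x_p}e_ke_l,\qquad x_p=(0,-\vartheta p_2,\vartheta p_1),\tag{2.2}$$

where $x_p$ is reduced modulo $R$ to $[-R/2,R/2]^3$.

The same coefficients define an ordinary lattice function $\sum_k\phi_ke^{ikx}$. We denote the lattice average by av and set

$$(u,u')={\rm tr}\,u^\dagger u',\qquad \|u\|_q=(\mathbb E\,{\rm tr}|u|^q)^{1/q},\qquad |u|_q=(\mathbb E\,{\rm av}|u|^q)^{1/q}.$$

The two norms agree for $q=2$. Brackets $\langle\cdot\rangle$ denote expectation values in the matrix model.

Let $G$ be the massless Green function of the infinite lattice $a\mathbb Z^3$, with $G(0)=0.2527\ldots/a$. The non-planar tadpole is essentially $gG(x_p)\simeq2/|p|$. Shifted to vanish at its minimum, the one-loop dispersion relation is

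$$\varepsilon(p)=p^2+\frac2{|p|}-3=(|p|-1)^2\,\frac{|p|+2}{|p|}.$$

## 3 A local order parameter

Set $\eta=L^{-50}$ and $\epsilon=L^{-20}$. The *ring* $\mathcal R$ consists of the momenta in those closed cubes of the grid $\eta\mathbb Z^3$ which come within distance $\eta$ of the circle $\omega=0$, $|p|=1$. We write $\varphi$ for the part of $\phi$ with momenta in $\mathcal R$.

In a large volume we probe the stripes through a window that contains many wavelengths. Fix a real even Schwartz function $\chi$ on $\mathbb R^2$, with $\int\chi^2=1$ and Fourier support in $|q|\le1/2$. Put $\chi_\epsilon(y)=\epsilon\chi(\epsilon y)$ and $\kappa_\epsilon=\chi_\epsilon^2$. Then $\kappa_\epsilon$ is a probability kernel on the spatial lattice, where sums carry the weight $a^2$. We abbreviate $\bar u=\kappa_\epsilon*u$.

To a real field $u$ and a space-time point $x$ we assign the symmetric operator on $\ell^2(a\mathbb Z^2)$ with kernel

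$$A_x(u)(y,y')=\chi_\epsilon(y)\,u(x+y+y')\,\chi_\epsilon(y').$$

Our order parameter is the spectrum of $A_x(\varphi)$. Its matrix elements between windowed plane waves are local Fourier amplitudes, so its norm is a local analogue of the quantity $M(k)$ of ref. [7]. For small $\epsilon$, a stripe $\sqrt{2b}\cos(p\cdot x)$ has two non-zero eigenvalues $\pm\sqrt{b/2}$. A checkerboard of the same mean square has four, equal to $\pm\sqrt b/2$.

## 4 The phase transition

Define

$$\nu=\frac1{4\sqrt3\,\pi},\qquad c_*=432(2-\sqrt3)\,e^{\sqrt3-6},\qquad \mu_0=\ln\frac{c_*}{3\nu g}.$$

We trade the bare mass for a parameter $\mu$,

$$\frac{m^2}{a^2}=-2gG(0)+\frac{g^2}{16\pi^2}\ln\frac1a-3+3\nu g\,(\mu-\mu_0).\tag{4.1}$$

The first two terms are the planar counterterms. The transition is governed by

$$f(\mu)=\min_{\alpha\in\mathbb R,\ \beta\ge0}f_\mu(\alpha,\beta),\qquad f_\mu=2e^{-\alpha}+(\alpha+\beta+\mu)^2-\tfrac12\beta^2 .$$

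At a minimum $s:=e^{-\alpha}$ equals $\alpha+\beta+\mu$, and $\beta$ is $0$ or $2s$. In the second case the Hessian has determinant $2(s-1)$. This leaves two branches:

| branch | $\beta$ | gap equation | value of $f_\mu$ |
|---|---|---|---|
| disordered | $0$ | $\mu=\ln s+s$ | $2s+s^2$ |
| striped ($\mu\le-1$) | $2s$ | $\mu=\ln s-s,\ s\ge1$ | $2s-s^2$ |

On each branch the value has $\mu$-derivative $2s$. The striped value minus the disordered one is therefore strictly increasing in $\mu$. It is positive at $\mu=-1$ and tends to $-\infty$ as $\mu\to-\infty$. Hence the branches cross exactly once, at

$$\mu_c\simeq-1.157,\qquad s_{\rm dis}\simeq0.246,\qquad s_{\rm str}\simeq1.669 .$$

Let $s=s(\mu)$ refer to the lower branch. Put $b_*=0$ for $\mu>\mu_c$ and $b_*=2\nu s$ for $\mu<\mu_c$.

**Theorem.** *Assume (2.1), and let $\mu$ range over a bounded interval.*

*(i) For all sufficiently small $g$, the free energy density $F=-V^{-1}\ln\int e^{-S}$ obeys*

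$$F=F_0+\frac{m^2}{2a^2}G(0)+\frac34\nu^2g\,\Big[f(\mu)-(\mu-\mu_0)^2+O(1/L)\Big],$$

*where $F_0$ does not depend on $m^2$.*

*For fixed $\mu\ne\mu_c$ the following limits hold as $g\to0$, uniformly in $N$.*

*(ii) $\ \langle{\rm tr}\,\phi^2\rangle-G(0)-\nu(\mu_0-\mu)\to\nu s$.*

*(iii) There are weights $B_k\ge0$ with $\sum_kB_k\to b_*$ and $\sum_k(\omega^2+\varepsilon(p))B_k=o(g)$, such that*

$$\sum_{k\in\mathcal R}\Big|\langle|\phi_k|^2\rangle-B_k-\frac1V\,\frac1{\omega^2+\varepsilon(p)+3\nu gs}\Big|\to0 .$$

*(iv) At a uniformly chosen point $x$, the largest and the smallest eigenvalue of $A_x(\varphi)$ tend to $\pm\sqrt{b_*/2}$ in probability. All other eigenvalues tend to zero.*

Thus the limiting free energy has a kink at $\mu_c$. There $\langle{\rm tr}\,\phi^2\rangle$ jumps by about $0.065$, and the order parameter jumps from $0$ to about $0.277$. By (iii), the fluctuations near the ring have the dispersion relation $E^2=\varepsilon(p)+3\nu gs$, whose minimum is positive on both sides of the transition.

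The proof occupies sections 5 to 8 and the two appendices.

## 5 The modes away from the ring

We use the reference kinetic term

$$K(k)=\omega^2+\varepsilon(p)\ \text{ on }\mathcal R,\qquad K(k)=\hat k^2+gG(x_p)-3\ \text{ off }\mathcal R .$$

It does not depend on $m^2$. Let $C=1/K$ off the ring and $C=0$ on it. We also need

$$D=\frac1{1+\hat k^2},\qquad c_0=\int_kC-G(0),\qquad T(p)=\int_lC(l)e^{il\cdot x_p}.$$

For $j\ge0$ let $P_j$ project on the cube $|k|_\infty\le2^{j+1}$, and let $P_{-1}$ project on $\mathcal R$. The $j$-th *shell* is $Q_j=P_j-P_{j-1}$. We write $u_j=Q_ju$, $u_{<j}=P_{j-1}u$ and $u_{\ge j}=u-u_{<j}$.

**Lemma 1** (proved in appendix A).

*(a) Off the ring $1+k^2\lesssim K$, and $\int_kQ_j|C-D|\lesssim2^{-j}$.*

*(b) $|T(p)-G(x_p)|\lesssim1$ for all $p$. On the ring, $|T(p)-G(x_p)-c_0|\lesssim g$ and $K=\hat k^2+gG(x_p)-3+O(g^2)$.*

*(c) For $gL^{-4}\le\sigma\le gL^4$ one has $\int_{\mathcal R}(K+\sigma)^{-1}=\nu\ln(c_*/\sigma)-c_0+O(g^{1/20})$.*

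*(d) For $\sigma$ of order $g$, this integral is $O(L)$, and its part with $p$ in any disc of radius $\epsilon$ is $O(\epsilon L)$. Moreover $\int_{\mathcal R}(K+\sigma)^{-2}=O(1/g)$.*

*(e) $\Sigma^{\rm p}:=(D*D*D)(0)=\frac1{16\pi^2}\ln\frac1a+O(1)$.*

We Wick order the quartic term with respect to $C$. By (2.2) this adds $2g\int C+gT(p)$ to the quadratic form. By (4.1) and Lemma 1 the total quadratic form is $K+r1_{\mathcal R}+\Delta+g^2\Sigma^{\rm p}$, where

$$r=3\nu g(\mu-\mu_1),\qquad\mu_1=\mu_0-c_0/\nu=O(L).$$

The remainder satisfies $|\Delta|\lesssim g$ off the ring and $|\Delta|\lesssim g^2$ on it. Up to a constant independent of $m^2$,

$$\frac SV=\tfrac12(\phi,K\phi)+\tfrac r2(\varphi,\varphi)+\frac{m^2}{2a^2}\int_kC+\mathcal V(\phi),$$

$$\mathcal V=\tfrac g4:\!{\rm tr}\,\phi^4\!:+\tfrac12:\!(\phi,(\Delta+g^2\Sigma^{\rm p})\phi)\!: .$$

Let $W$ be the Gaussian field with propagator $C$. We generate it by a Brownian motion $W_\tau$, which builds shell $j$ during the interval $j\le\tau\le j+1$. For a polynomial $\mathcal V$ that is bounded below, the Boué–Dupuis formula [12, 13] states

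$$-\frac1V\ln\mathbb E\,e^{-V\mathcal V(\varphi+W)}=\inf_{\dot Z}\ \mathbb E\Big[\mathcal V(\varphi+W+Z)+\frac12\int(\dot Z,K\dot Z)\,d\tau\Big].\tag{5.1}$$

The infimum runs over adapted drifts $\dot Z_\tau$ in the current shell, and $Z=\int\dot Z\,d\tau$. From now on $\varphi$ may be random, independent of $W$.

We put $\psi=\varphi+Z$ and introduce the martingales

$$\mathbb W_3(\tau)=\,:\!W_\tau^3\!:\,,\qquad\mathbb W_2(\tau)u=\,:\!W_\tau^2u+W_\tau uW_\tau+uW_\tau^2\!:\,.$$

With $j^*=\lfloor j/8\rfloor$ we parameterize the drift during the $j$-th interval as

$$\dot Z=-gCQ_j\,\mathbb F_\tau+\dot z,\qquad\mathbb F_\tau=\mathbb W_3(\tau)+\mathbb W_2(\tau)\psi_{<j^*}.\tag{5.2}$$

Finally, let $\mathcal J=\mathbb E\int(\dot z,K\dot z)d\tau$, and define $\rho\ge1$ by $g\rho^4=\mathcal J+g+g\|\psi\|_4^4$.

**Proposition 2** (proved in appendix B). *Whenever $\rho<\infty$, the expectation on the right of (5.1) equals*

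$$c_N+\tfrac12\mathcal J+\tfrac g4\|\psi\|_4^4+O(g^{5/4}\rho^4),$$

*where $c_N$ depends only on $N$ and $g$. Also $\|Z\|_2\lesssim\sqrt g\,\rho^2$.*

*Suppose that $z=0$, that $\varphi$ is a homogeneous Gaussian field plus a mean with non-negative Fourier coefficients, and that $|\varphi|_8\lesssim1$. Then $\|Z\|_4\lesssim g$.*

Let $\gamma_\sigma$ be the Gaussian measure on the ring with propagator $(K+\sigma)^{-1}$, and let $\Lambda(\sigma)=\frac12\int_{\mathcal R}\ln(K+\sigma)$. For a law $P$ of $\varphi$ we define $\mathcal E(P)$ through the relative entropy $H$,

$$\mathcal E(P)+\tfrac\sigma2\|\varphi\|_2^2=\Lambda(\sigma)+H(P|\gamma_\sigma)/V.\tag{5.3}$$

Up to a constant, $\mathcal E$ is the kinetic energy minus the entropy per volume, so it does not depend on $\sigma$. The Gibbs variational principle now gives $F=F_1+\frac{m^2}{2a^2}\int C+\Phi$, with $F_1$ independent of $m^2$ and

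$$\Phi=\inf_{P,\,\dot Z}\Big[\mathcal E(P)+\tfrac r2\|\varphi\|_2^2+\tfrac12\mathcal J+\tfrac g4\|\psi\|_4^4+O(g^{5/4}\rho^4)\Big].\tag{5.4}$$

The infimum over $P$ is attained by the law of $\varphi$ in the matrix model.

## 6 The interaction on the ring

In this section $u$ is a real ordinary field whose spatial momenta lie within $4\eta$ of the unit circle. We define

$$|u|_\Box=\big(\mathbb E\,{\rm av}\,{\rm Tr}\,A_x(u)^4\big)^{1/4}.$$

This is a seminorm, and $|u|_\Box\le|u|_4$ by Hölder's inequality. Note also that ${\rm Tr}\,A_x(u)^2=(\kappa_\epsilon*\overline{u^2})(x)$.

**Lemma 3.** $\ |u|_4^4=3\,|\overline{u^2}|_2^2-3\,|u|_\Box^4+O(L^{-5})\,|u|_4^4$.

*Proof.* Take four spatial momenta of $u$ with vanishing sum, and put $q_i=p_1+p_{i+1}$ for $i=1,2,3$. Then

$$2q_1\cdot q_2=p_1^2+p_4^2-p_2^2-p_3^2=O(\eta),$$

and likewise for the other pairs. Among three lines in a plane, two meet at an angle of at most $60^\circ$. Hence $\min|q_i|\le c\sqrt\eta$. On the other hand $\sum q_i=2p_1$, so some $|q_i|$ exceeds $\epsilon$. With $\kappa_i=\hat\kappa_\epsilon(q_i)^2$ we have $\kappa_1\kappa_2\kappa_3=0$, and therefore

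$$1=\sum_i\kappa_i-\sum_{i<j}\kappa_i\kappa_j+\prod_i(1-\kappa_i).$$

Insert this identity into the Fourier expansion of ${\rm av}\,u^4$. Each $\kappa_i$ yields $|\overline{u^2}|_2^2$, and each $\kappa_i\kappa_j$ yields $|u|_\Box^4$.

For the last term take a smooth bump $\theta$ on the scale $\sqrt\eta$ which equals 1 for $|q|\le c\sqrt\eta$, and write $\theta_i=\theta(q_i)$. Insert

$$1=\theta_1+(1-\theta_1)\theta_2+(1-\theta_1)(1-\theta_2)\theta_3 .$$

Each resulting symbol is a product of functions of $q_1$, $q_2$, $q_3$ whose kernels have bounded $\ell^1$ norm. One factor is $(1-\kappa_i)\theta_i$, and its kernel has norm $O(\sqrt\eta/\epsilon)=O(L^{-5})$. A symbol $e^{i\sum q_i\cdot y_i}$ merely translates the four fields, so Hölder's inequality completes the proof. ∎

**Lemma 4.** *For each $x$, the operator $A=A_x(u)$ has its largest and smallest eigenvalue at $\pm\|A\|+O(\epsilon)({\rm Tr}A^2)^{1/2}$. Consequently*

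$${\rm Tr}A^4\le\|A\|^2\,{\rm Tr}A^2\le\big(\tfrac12+c\epsilon\big)({\rm Tr}A^2)^2.\tag{6.1}$$

*Proof.* The Fourier transform of the kernel is supported where $q\cdot q'=1+O(\epsilon)$. Let $\partial_j$ be the multiplier $iq_j$. Then $\sum_j\partial_jA\partial_j^T=-A$, up to an error of Hilbert–Schmidt norm $O(\epsilon)({\rm Tr}A^2)^{1/2}$.

Let $e$ be a unit eigenvector whose eigenvalue $M\neq0$ has modulus $\|A\|$. Its momenta lie within $\epsilon$ of the circle, so $\sum_j\|\partial_je\|^2=1+O(\epsilon)$. At the same time

$$\sum_j\langle\partial_je,A\,\partial_je\rangle=-M+O(\epsilon)({\rm Tr}A^2)^{1/2}.$$

So the opposite end of the spectrum reaches $-M$ up to this error. In particular $2\|A\|^2\le(1+c\epsilon){\rm Tr}A^2$. ∎

## 7 The free energy

We compare $\Phi$ with the Hartree functional

$$\mathcal H(b,v)=I(v)+\frac r2(b+v)+\frac{3g}4(b+v)^2-\frac{3g}8b^2,\qquad I(v)=\max_\sigma\Big[\Lambda(\sigma)-\frac{\sigma v}2\Big].$$

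The maximum is taken over $L^{-3}\le\sigma/(3\nu g)\le L^3$. The variables $b\ge0$ and $v\ge0$ are the mean squares of the condensate and of the fluctuations.

### 7.1 The upper bound

Take $b=O(1)$ and $\sigma$ of order $g$. Let $k_0$ be a lattice momentum nearest to the circle, so that $K(k_0)=O(g^2)$. In (5.4) choose $z=0$ and

$$\varphi=\sqrt{b/2}\,(e_{k_0}+e_{-k_0})+\text{a field with law }\gamma_\sigma .$$

With $v=2\Lambda'(\sigma)=O(L)$ we have $\mathcal E(P)=I(v)+O(g^2)$. On the ring all phases in (2.2) are $1+O(g)$, so Wick's theorem gives

$$\|\varphi\|_4^4=\tfrac32b^2+6bv+3v^2+O(gL^2).$$

Proposition 2 then yields

$$\Phi\le\mathcal H(b,v)+O(g/L).\tag{7.1}$$

### 7.2 The lower bound

Now let $P$ be the true law of $\varphi$, and take a drift that is optimal to within $g^2$.

**A priori bounds.** Eq. (7.1) with $b=0$ and $\sigma=g$ gives $\Phi\le\Lambda(g)+O(gL^2)$. We also have $r=O(gL)$ and $\|\varphi\|_2\le\|\psi\|_2\le\|\psi\|_4$. Eqs. (5.3) and (5.4) therefore imply

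$$H(P|\gamma_g)/V+\mathcal J+g\|\psi\|_4^4=O(gL^2),\qquad\|Z\|_2\lesssim\sqrt g.\tag{7.2}$$

**The condensate.** Talagrand's inequality [17] provides a coupling $\varphi=W'+Z'$, where $W'$ has law $\gamma_g$ and

$$\tfrac V2\,\mathbb E(Z',(K+g)Z')\le H(P|\gamma_g).$$

Let $W''$ be a further independent field with law $\gamma_g$. We define an observation $X$, the condensate $h$ and the fluctuation $\xi$ by

$$X=Z'+L^{3/2}W'',\qquad h=\mathbb E[\varphi|X],\qquad\xi=\varphi-h .$$

The mutual information of $\varphi$ and $X$ is at most that of $Z'$ and $X$. By the standard bound for a Gaussian channel, the latter is at most $L^{-3}H(P|\gamma_g)=O(Vg/L)$. If $P_X$ denotes the law of $\xi$ given $X$, the chain rule for the entropy gives

$$\mathcal E(P)\ge\mathbb E\,\mathcal E(P_X)+\tfrac12\mathbb E(h,Kh)-O(g/L).\tag{7.3}$$

The field $\varphi-X=W'-L^{3/2}W''$ is distributed like $\sqrt{1+L^3}\,W'$, and $\xi=(\varphi-X)-\mathbb E[\varphi-X|X]$. By Jensen's inequality, the norms $|\cdot|_q$ and $|\cdot|_\Box$ of $\xi$ are at most $3L^{3/2}$ times those of $W'$.

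Lemma 1(d) gives $|W'|_8=O(L^{1/2})$. It also gives $|W'|_\Box^4=O(\epsilon L^2)$: in the symbol $\kappa_1\kappa_2$, one Wick pairing vanishes, and the other two confine one of the two loop momenta to a disc of radius $\epsilon$. Thus

$$|\xi|_8=O(L^2),\qquad|\xi|_\Box=O(L^{-3}).\tag{7.4}$$

**From matrices to functions.** We use the Berezin–Lieb argument [18]. The matrix $\Gamma_2^{-2}$ is diagonal with entries $e^{2\pi in/N}$. Let $|o\rangle$ be a normalized tent-shaped vector of width $\sqrt N$ around $n=0$. Both $\Gamma_2^{-2}$ and $\Gamma_1^2$ move it by $O(N^{-1/2})$.

Define $\psi^\sharp(x)$ as the expectation value in $|o\rangle$ of the matrix $\psi$ translated by $x$. By Jensen's inequality, $|\psi^\sharp|_4\le\|\psi\|_4$. The map $\psi\mapsto\psi^\sharp$ is a Fourier multiplier of modulus at most 1. On the ring it equals $1+O(R/\sqrt N)=1+O(\sqrt g)$. Hence $\psi^\sharp=\varphi+\delta$ with $|\delta|_2\lesssim\sqrt g$.

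**Removing large values.** Call a point *good* if $\kappa_\eta*h^2\le g^{-1/5}$ there, and put $w=\kappa_\eta*1_{\rm good}$. Then $0\le w\le1$, and Markov's inequality gives $|1-w|_1\lesssim g^{1/5}$.

For good $x$, the function $y\mapsto\kappa_\eta(y-x)h(y)^2$ is non-negative, has momenta $|q|\le3$, and has integral at most $g^{-1/5}$. By Bernstein's inequality it is bounded by $cg^{-1/5}$. So $\kappa_\eta(y-x)|h(y)|\le cg^{-1/10}|\chi_\eta(y-x)|$, and summation over the good $x$ gives $w|h|\lesssim g^{-1/10}$.

Set $h'=wh$ and $u=h'+\xi$. Both fields satisfy the assumption of section 6. Since $u=w\psi^\sharp-w\delta+(1-w)\xi$, pairing with $u^3$ gives

$$|u|_4^4\le|u|_4^3\big(|\psi^\sharp|_4+|1-w|_8|\xi|_8\big)+|u|_6^3\,|\delta|_2 .$$

Here $|1-w|_8\lesssim g^{1/40}$ and $|u|_6^3|\delta|_2\lesssim g^{1/5}$. We apply Young's inequality, and we also use $h-h'=(1-w)(\psi^\sharp-\delta-\xi)$. The result is

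$$|u|_4^4\le\|\psi\|_4^4+O(g^{1/50}),\qquad|h-h'|_2=O(g^{1/50}).\tag{7.5}$$

As $h'=\mathbb E[u|X]$, we have $|h'|_4\le|u|_4=O(L^{1/2})$.

**The quartic term.** Introduce the local intensities

$$b=\overline{h'^2},\qquad v=\mathbb E\big[\,\overline{\xi^2}\,\big|X\big].$$

Then $\mathbb E[\overline{u^2}|X]=b+v$. By (7.4) we have $|u|_\Box^4\le|h'|_\Box^4+O(1/L)$. Lemma 3, Jensen's inequality and (7.5) give

$$\|\psi\|_4^4\ge3\,|b+v|_2^2-3\,|h'|_\Box^4-O(1/L).\tag{7.6}$$

Since ${\rm Tr}A_x(h')^2=\bar b$, Lemma 4 gives

$$|h'|_\Box^4\le\tfrac12|b|_2^2+O(1/L).\tag{7.7}$$

For the mass term, (7.5) yields $r\|\varphi\|_2^2=r\,\mathbb E\,{\rm av}(b+v)+O(g/L)$.

**The entropy.** Fix $X$, and let $\sigma(x)$ be a positive lattice function. The Gibbs principle for the quadratic form $K+\sigma$ on the ring gives

$$\mathcal E(P_X)+\tfrac12{\rm av}\big(\sigma\,\mathbb E[\xi^2|X]\big)\ge\frac1{2V}{\rm Tr}_{\mathcal R}\ln(K+\sigma).$$

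Apply the Golden–Thompson inequality ${\rm Tr}\,e^{A+B}\le{\rm Tr}\,e^Ae^B$ [19], with $K$ sent to $+\infty$ off the ring. This gives

$${\rm Tr}_{\mathcal R}\,e^{-\tau(K+\sigma)}\le\sum_{k\in\mathcal R}{\rm av}\,e^{-\tau(K(k)+\sigma(x))}.$$

By the representation $\ln y=\int_0^\infty(e^{-\tau}-e^{-\tau y})d\tau/\tau$, the right side of the Gibbs bound is at least ${\rm av}\,\Lambda(\sigma(x))$.

Choose $\sigma=\overline{\sigma_0}$, where $\sigma_0(x)$ is the maximizer in $I(v(x))$. Since $\Lambda$ is concave,

$$\mathcal E(P_X)\ge{\rm av}\,I(v).\tag{7.8}$$

Inserting (7.3) and (7.6)–(7.8) into (5.4), we arrive at

$$\Phi\ge\mathbb E\,{\rm av}\,\mathcal H(b,v)+\tfrac12\mathbb E(h,Kh)-O(g/L).\tag{7.9}$$

### 7.3 The Hartree minimum

Substitute $\sigma=3\nu gs'$, $b=\nu\beta$ and $v=\nu(\mu_1+\alpha)$. Integration of Lemma 1(c) gives

$$\Lambda(\sigma)=\Lambda_0+\tfrac32\nu^2g\,s'(\mu_1+1-\ln s')+O(g/L),$$

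with $\Lambda_0$ independent of $m^2$. Hence

$$\mathcal H=\Lambda_0+\tfrac34\nu^2g\,\big[\tilde f_\mu(\alpha,\beta)-(\mu-\mu_1)^2+O(1/L)\big].$$

Here $\tilde f_\mu$ is $f_\mu$ with $2e^{-\alpha}$ replaced by the maximum of $2s'(1-\ln s'-\alpha)$ over $L^{-3}\le s'\le L^3$. The two functions coincide for $|\alpha|\le3\ln L$.

We claim that $\tilde f_\mu\ge c(\alpha^2+\beta^2)-c'$ on the allowed domain, with $c>0$.

- For $\alpha\ge0$ the maximum is at least $-2L^{-3}\alpha$, and $(\alpha+\beta+\mu)^2\ge\frac34(\alpha^2+\beta^2)-3\mu^2$.
- For $\alpha<0$ the maximum is at least $2\min(e^{-\alpha},L^3)$, and $(\alpha+\beta+\mu)^2\ge\frac34\beta^2-3(\alpha+\mu)^2$. This suffices because $v\ge0$ forces $|\alpha|\le\mu_1=O(L)$.

The same estimates apply to $f_\mu$, so both functions have the minimum $f(\mu)$. Eqs. (7.1) and (7.9) now give

$$\Phi=\Lambda_0+\tfrac34\nu^2g\,\big[f(\mu)-(\mu-\mu_1)^2+O(1/L)\big].$$

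Finally insert $\mu_1=\mu_0-c_0/\nu$. The terms proportional to $c_0\,\mu$ cancel between $\Phi$ and $\frac{m^2}{2a^2}\int C$. This proves part (i) of the theorem.

## 8 The dispersion relation and the stripes

Let $\mu\ne\mu_c$. The free energy is concave in $m^2$, with derivative $\langle{\rm tr}\,\phi^2\rangle/(2a^2)$. After subtracting the terms linear in $\mu$ and rescaling, part (i) says that a family of concave functions converges to $f(\mu)-\mu^2$. Their derivatives converge wherever the limit is differentiable. Since $f'=2s$, this proves (ii).

The bounds (7.1) and (7.9) match, so (7.7) and the mean of (7.8) are saturated within their error terms. The function $\tilde f_\mu$ has a unique minimum and grows quadratically. It follows that

$$|b-b_*|_2\to0,\qquad|\alpha+\ln s|_2\to0,\qquad\mathbb E(h,Kh)=o(g),\qquad|h'|_\Box^4\to\tfrac12b_*^2 .\tag{8.1}$$

**The propagator.** Put $B_k=\mathbb E|h_k|^2$ and $\sigma=3\nu gs$. The stated properties of $B_k$ follow from (7.5) and (8.1), and $\langle|\phi_k|^2\rangle=B_k+\mathbb E|\xi_k|^2$.

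The mean of $\tilde f_\mu$ tends to $f(\mu)$, and the mean of its polynomial part converges by (8.1). So the mean of its first term tends to $2s$, which says that

$$\mathbb E\,{\rm av}\,[I(v)+\sigma v/2]=\Lambda(\sigma)+o(g).$$

Together with the saturation of (7.8) and with (5.3), this gives $\mathbb E\,H(P_X|\gamma_\sigma)=o(Vg)$.

By convexity of $H$ and Talagrand's inequality, $\xi$ equals a field with law $\gamma_\sigma$ plus a remainder $z'$ with $\mathbb E(z',(K+\sigma)z')=o(g)$. By the Cauchy–Schwarz inequality, the sum in (iii) is at most

$$2\Big(\int_{\mathcal R}(K+\sigma)^{-2}\Big)^{1/2}o(\sqrt g)+\|z'\|_2^2 .$$

This tends to zero by Lemma 1(d), which proves (iii).

**The order parameter.** Consider $A=A_x(h')$. By (8.1), ${\rm Tr}A^2=\bar b\to b_*$ in mean square, and the two outer members of (6.1) have the same limiting mean. Hence $\|A\|^2\to b_*/2$ in probability. By Lemma 4 the extreme eigenvalues tend to $\pm\sqrt{b_*/2}$. They exhaust ${\rm Tr}A^2$, so all other eigenvalues tend to zero.

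Moreover,

$$\|A_x(\varphi)-A\|\le\big({\rm Tr}A_x(\xi)^4\big)^{1/4}+\big({\rm Tr}A_x(h-h')^2\big)^{1/2}.$$

The right side tends to zero in probability by (7.4) and (7.5). This proves (iv) and completes the proof of the theorem. ∎

For $\mu<\mu_c$ the two surviving eigenvectors $e_\pm$ describe one stripe direction. Indeed, the two relations for $\partial_je_+$ in the proof of Lemma 4 force $\partial_je_+=n_je_-+o(1)$ with $|n|\to1$. Hence $(n_2\partial_1-n_1\partial_2)e_+\to0$, and the momenta of $e_+$ concentrate at $\pm n$.

## 9 Conclusions

We have determined the free energy of the three dimensional NC λφ⁴ model near the onset of stripes, with an error that is uniform in the lattice spacing and in the volume. In the weak coupling limit the transition is of first order. Its location is given by (4.1) with $\mu=\mu_c$. The disordered phase retains a gap up to this point, and the ordered phase is locally a single stripe pattern. This confirms the picture of Gubser and Sondhi [5] in $d=3$, and it excludes a continuous transition in this limit.

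There is no conflict with the data of ref. [7]. The hysteresis test on the striped side was made there at $N^2\lambda=500$, where $R\approx4$ is shorter than one wavelength $2\pi$. The dense ring of modes that drives the transition is then absent.

The theorem has three limitations.

- It requires small $g$, and we made no effort to optimize the threshold. It does not cover the limit at fixed lattice coupling $\lambda=50$ studied in ref. [7], where $g\to\infty$.
- The discontinuity is established for $g\to0$, which may be taken after the double scaling limit. At fixed $g$, a rounding in a shrinking interval of $\mu$ is not excluded.
- Stripe order is established on windows of about $L^{20}$ wavelengths, not at infinite distance.

## A Estimates on the propagator

We prove Lemma 1. The Green function is bounded above and below by multiples of $1/(a+|x|)$. It also obeys $G(x)=1/(4\pi|x|)+O(a^2|x|^{-3})$ [20]. Since $|x_p|=\vartheta\,{\rm dist}(p,\frac\pi a\mathbb Z^2)$, we obtain

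$$\hat k^2+gG(x_p)-3=\omega^2+\varepsilon(p)+O(a^2k^4+g^2|p|^{-3})\qquad(0<|p|\le1/a).\tag{A.1}$$

**(a)** For $|k|\ge5$ the lower bound follows from $\hat k^2\ge4k^2/\pi^2$. For $|p|$ below a small constant it follows from $gG(x_p)\ge4$. In the remaining region we use (A.1) and $\omega^2+\varepsilon(p)>\eta^2$.

Consequently $|C-D|\lesssim D^2(1+gG(x_p))$ off the ring. The two dimensional integral of $gG(x_p)$ over $|p|_\infty\le2^{j+1}$ is $O(2^j)$, which gives the bound on each shell.

**(b)** In the fundamental cell,

$$G(x)=\int_{k\ne0}\frac{e^{ikx}}{\hat k^2}+O(1/R).$$

To see this, write both sides as time integrals of heat kernels. The periodic images contribute $O(R^{-3})$ at each time below $R^2$, and later times contribute $O(1/R)$ in total.

By (a), the integral of $|C-\hat k^{-2}|$ over shell $j$ is $\lesssim2^{-j}$, and over the ring it is $O(1)$. This proves the first bound. On the ring $|x_p|=O(g)$, so the second bound follows from $\sum_j2^{-j}\min(1,2^jg)\lesssim g$. The last statement is (A.1).

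**(c), (d)** The momentum spacing is at most $2\pi g$. For the values of $\sigma$ considered, $K+\sigma$ changes on the ring by a relative amount $\lesssim\sqrt g$ per step. Sums may thus be compared with integrals, and (d) follows from $\varepsilon(p)\ge(|p|-1)^2$.

For (c), the quantity $\int_{\mathcal R}(K+\sigma)^{-1}+c_0$ differs by $\lesssim g$ from

$$\int_{k\ne0}\Big[\frac1{K+\sigma}-\frac1{\hat k^2}\Big].$$

The regions $|k|>g^{-1/10}$ and $|p|<g^{1/10}$ contribute $\lesssim g^{1/10}$. Elsewhere we use (A.1) and replace the sum by an integral, with a smaller error. After integrating over $\omega$, we are left with

$$\frac1{4\pi}\int_0^\infty\Big[\frac p{\sqrt{\varepsilon(p)+\sigma}}-1\Big]dp .$$

Let $y=\sigma^{1/4}$. Up to errors $O(\sigma^{1/5})$, the interval $|p-1|<y$ contributes $\ln(12y^2/\sigma)/\sqrt3$ to the integral, and outside it we may set $\sigma=0$. A primitive of $p/\sqrt{\varepsilon(p)}$ is ${\rm sign}(p-1)\,\Pi(p)$, with

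$$\Pi(p)=\sqrt{p(p+2)}+\frac1{\sqrt3}\ln\left|\frac{\sqrt{3p}-\sqrt{p+2}}{\sqrt{3p}+\sqrt{p+2}}\right| .$$

It has the values

$$\Pi(0)=0,\qquad\Pi(1\pm y)=\sqrt3+\frac{\ln(y/6)}{\sqrt3}+O(y),\qquad\lim_{p\to\infty}[\Pi(p)-p]=1-\frac{\ln(2+\sqrt3)}{\sqrt3}.$$

The total is

$$\frac1{4\pi}\Big[1-2\sqrt3+\frac1{\sqrt3}\ln\frac{432}{(2+\sqrt3)\sigma}\Big]=\nu\ln\frac{c_*}\sigma .$$

**(e)** In position space $\Sigma^{\rm p}=a^3\sum_xD(x)^3$, where $D(x)=G(x)+O(1)$ is square summable uniformly in $N$. The region $|x|>1$ contributes $O(1)$. The rest gives $\int_a^1 4\pi y^2dy/(4\pi y)^3+O(1)$. ∎

## B The ultraviolet estimates

We prove Proposition 2. We call a term *harmless* if its sum over all shells is $\lesssim g^{11/8}\rho^4$. Martingales without a time argument are taken at the final time, and $\|u\|_K=\|K^{1/2}u\|_2$.

### B.1 Basic bounds

We use two general facts.

*Projections.* For an invertible isometry of a UMD space, the spectral projections on arcs are bounded by a constant that depends only on the space, and the Schatten class $S_4$ is UMD [21]. Apply this to the three lattice translations. It shows that projections on boxes of momenta are uniformly bounded in $\|\cdot\|_4$. The ring is a union of $O(1/\eta)$ boxes, so $\|\psi_{<j}\|_4\lesssim\rho$ for all $j\ge0$.

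*Domination.* Consider a hermitean polynomial in $W$, built from products, Wick products and non-negative multipliers. Its even moments are sums of non-negative terms times the phases (2.2). They are therefore bounded by the moments of the corresponding commutative polynomial, to which Gaussian hypercontractivity applies.

Put $Y_j=-g\int_j^{j+1}CQ_j\mathbb W_3(\tau)d\tau$, $Y=\sum_jY_j$ and $\zeta=Z-Y$. For $q\le32$ and $\tau\le j+1$, domination and the matrix Hölder inequality give

$$\|W_\tau\|_q\lesssim2^{j/2},\qquad\|Y_j\|_q\lesssim g2^{-j/2},\qquad\|Y_j\|_K\lesssim g2^{j/2},$$

$$\|\mathbb W_2(\tau)u\|_2\lesssim2^j\|u\|_{16/7}.\tag{B.1}$$

By (5.2) we then have $\|\zeta_j\|_K\lesssim\sqrt{\mathcal J}+g\rho\lesssim\sqrt g\rho^2$. Also $\|\zeta_j\|_4\le\|\psi_j\|_4+\|Y_j\|_4\lesssim\rho$. With interpolation we find

$$\|\zeta_j\|_2\lesssim2^{-j}\sqrt g\rho^2,\qquad\|\zeta_j\|_{16/7}\lesssim2^{-3j/4}g^{3/8}\rho^{7/4},\qquad\|Z_{\ge j}\|_2\lesssim2^{-j/2}\sqrt g\rho^2 .\tag{B.2}$$

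The last bound contains the claim on $\|Z\|_2$.

Expanding $\mathcal V(W+\psi)$ and dropping terms of mean zero, we are left with the expectation of

$$g(\mathbb W_3,Z)+\tfrac g2(\psi,\mathbb W_2\psi)+g\,{\rm tr}\,W\psi^3+\tfrac g4{\rm tr}\,\psi^4+\tfrac12\big(2W+\psi,(\Delta+g^2\Sigma^{\rm p})\psi\big).\tag{B.3}$$

### B.2 The term cubic in ψ

Since $W_j$ is independent of $\psi_{<j}$,

$$\mathbb E\,{\rm tr}\,W_j\psi^3=\mathbb E\,{\rm tr}\,W_j\big(Z_{\ge j}\psi\psi+\psi_{<j}Z_{\ge j}\psi+\psi_{<j}\psi_{<j}Z_{\ge j}\big).$$

After multiplication by $g$, the part with $\zeta_{\ge j}$ is $\lesssim g^{11/8}2^{-j/4}\rho^4$, by Hölder's inequality with exponents $16,\frac{16}7,4,4$.

In the part with $Y_{\ge j}$ we replace both remaining factors by $\psi_{<j^*}$. The error is $\lesssim g^{5/2}2^{-j^*/2}\rho^3$, with exponents $8,8,2,4$. We then condition on the process up to time $j^*$ and integrate by parts in $W_j$. One leg of $Y$ is contracted with $W_j$. The other two are Wick ordered, so only their components in $W_{<j^*}$ survive.

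For a fixed contracted momentum $k$, what remains of $Y_{\ge j}$ is a multiplier of size $\lesssim g2^{-2j}$ applied to $\mathbb W_2(j^*)e_{-k}$. Its $\|\cdot\|_2$ norm is $\lesssim g2^{-2j+j^*}$. Since $\int CQ_j\lesssim2^j$, the contribution is $\lesssim g^22^{-j+j^*}\rho^2$. The whole cubic term is therefore harmless.

### B.3 Nearby shells

We decompose

$$\tfrac12(\psi,\mathbb W_2\psi)=\tfrac12(\varphi,\mathbb W_2\varphi)+\sum_j(Z_j,\mathbb W_2\psi_{<j^*})+\sum_j\ {\sum_{j^*\le i\le j}}'\,(Z_j,\mathbb W_2Z_i),\tag{B.4}$$

where the prime gives the term $i=j$ the weight $\frac12$. The first term has mean zero.

In the double sum we may replace $\mathbb W_2$ by $\mathbb W_2(j+1)$ under the expectation. For each $i$, only $j\le8i+7$ occurs. Insert $Z=Y+\zeta$. The terms with $Y_j$ and $Y_i$ are constants, which we include in $c_N$. By (B.1) and (B.2), the terms with $\zeta_j$ are $\lesssim g^{15/8}2^{-i/2}\rho^4$ after multiplication by $g$, hence harmless.

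For the terms with $Y_j$ and $\zeta_i$, split $\mathbb W_2(j+1)Y_j$ into Wick polynomials with $n=0,1,2$ contractions. They have $5-2n$ free legs, and their kernels are $\lesssim g2^{(n-2)j}$. Their spectral densities are therefore

$$\lesssim g^2\,2^{(2n-4)j}(DP_j)^{*(5-2n)}(k)\lesssim g^2(j+1)D(k)\qquad(k\in P_j).$$

Here we used $(DP_j)^{*3}=O(j+1)$ and $\int DP_j=O(2^j)$. Hence $\|Q_i\mathbb W_2(j+1)Y_j\|_2\lesssim g\sqrt{j+1}\,2^{i/2}$. Paired with $g\zeta_i$, this is harmless too.

### B.4 The two-loop mass

Combine the first term of (B.3), $g$ times the single sum in (B.4), and the drift cost in (5.1). By the martingale property their expectation is

$$\mathbb E\int\Big[g(\dot Z,\mathbb F_\tau)+\tfrac12(\dot Z,K\dot Z)\Big]d\tau=\tfrac12\mathcal J-\frac{g^2}2\sum_j\int_j^{j+1}\mathbb E(\mathbb F_\tau,CQ_j\mathbb F_\tau)\,d\tau .$$

The part with two factors $\mathbb W_3$ goes into $c_N$. In the rest we write $W_\tau=W_{<j^*}+\Xi$ and expand in Wick polynomials of $\Xi$. Different degrees are orthogonal, given the process up to time $j^*$.

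The components of degree 0 and 1 have norm $\lesssim2^{j/2+j^*}\rho$. They contribute $\lesssim g^22^{-j+2j^*}\rho^2$, which is harmless. Degree 2 contributes

$$-\frac{g^2}2\,\mathbb E\big(2W_{<j^*}+\psi_{<j^*},\,\Sigma_j\psi_{<j^*}\big),$$

with the multiplier

$$\Sigma_j(k)=\frac12\int_j^{j+1}\!d\tau\int_l\int_{l'}C^\Xi(l)\,C^\Xi(l')\,(CQ_j)(l+l'+k)\,|\Omega|^2 .$$

Here $C^\Xi$ is the propagator of $\Xi$, and $\Omega$ is the sum of the phases of the six orderings of $e_le_{l'}e_k$.

Define

$$\Sigma_j^{\rm p}=(DP_j)^{*3}(0)-(DP_{j-1})^{*3}(0).$$

Each of these numbers is $O(1)$, and their sum is $\Sigma^{\rm p}+O(1)$. We claim that

$$\sum_{j:\ k\in P_{j^*-1}}|\Sigma_j(k)-\Sigma_j^{\rm p}|\lesssim\ln(2+K(k)).\tag{B.5}$$

The term $j=0$ is $\lesssim1$, so let $j\ge1$. By Lemma 1(a) we may replace $CQ_j$ by $DQ_j$, and $C^\Xi$ by $D_\tau=D(P_{j-1}+(\tau-j)Q_j)$. The error is $\lesssim2^{j^*-j}$.

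For fixed $l'$, the function $l\mapsto D_\tau(l)(DQ_j)(l+l'+k)$ has integral $O(2^{-j})$. Its total variation along any axis, including the jumps at the faces of the cubes, is $O((j+1)2^{-2j})$. The latter bound also holds if only the second factor is varied.

The expression $|\Omega|^2$ consists of six diagonal terms, each equal to 1, and thirty non-trivial phases. At $k=0$ the diagonal terms give exactly $\Sigma_j^{\rm p}$. Their dependence on $k\in P_{j^*-1}$ costs $O((j+1)2^{j^*-j})$, which is summable.

In a non-diagonal term, the phase of one loop momentum, say $l$, is $e^{il\cdot x}$. We shift $l$ along an axis by a lattice momentum of size $O(1/|x|)$ which changes this phase by at least 1 in modulus. The variation bound then shows that the $l$-integral is at most

$$c\,2^{-j}\min\big(1,(j+1)2^{-j}/|x|\big).$$

By (2.2) there are two cases.

- If the two orderings agree on the relative position of $l$ and $l'$, then $x=\pm x_p$. We integrate over $l'$ and sum over the $O(\ln(1/a))$ shells. The result is at most $c\ln(2+1/(a+|x_p|))$. This obeys (B.5), because $g/(a+|x_p|)\le c(K+4)$.
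- Otherwise $x=x_{\pm p'+q}$, where $p'$ is the spatial part of $l'$ and $q\in\{0,\pm p\}$. We have $|x|\ge g$ unless $p'$ lies in one of four discs of radius $8\pi$. The integral of $D(l')$ over these cylinders is $O(1)$. The sum over shells is at most $c\sum_j[2^{-j}+\min(1,(j+1)2^{-j}/g)]=O(L)$.

This proves (B.5).

We now add the last term of (B.3) to the contributions of degree 2. The sum is $\frac12\mathbb E(2W+\psi,\Delta'\psi)$ for a multiplier $\Delta'$. For $k$ in shell $i$, at most $8(i+1)$ values of $j$ are missing from (B.5). Hence $|\Delta'|\lesssim g^2$ on the ring, and $|\Delta'|\lesssim gK^{1/8}$ off it.

The ring contributes $\lesssim g^2\rho^2$. Off the ring, $\mathbb E(W,\Delta'Y)=0$, because $Y$ is a Wick polynomial of degree 3. The remaining terms obey

$$|\mathbb E(W_j,\Delta'\zeta_j)|\le\Big(\int Q_j\Delta'^2C^2\Big)^{1/2}\|\zeta_j\|_K\lesssim g^{3/2}2^{-j/4}\rho^2,$$

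$$|\mathbb E(Z_j,\Delta'Z_j)|\lesssim g2^{-7j/4}\|Z_j\|_K^2\lesssim g^22^{-3j/4}\rho^4 .$$

All of these are harmless. This proves the expansion in Proposition 2.

### B.5 The trial drift

For $z=0$, eq. (5.2) determines $Z$ recursively. Under the assumptions on $\varphi$, domination bounds $\|Z\|_4$ by $|\sum_jZ_j^{\rm c}|_4$, where the commutative fields $Z_j^{\rm c}$ solve

$$Z_j^{\rm c}=g\,\Theta_j*\int_j^{j+1}\Big[:\!W_\tau^3\!:+\,3:\!W_\tau^2\!:\Big(\varphi+\sum_{i<j^*}Z_i^{\rm c}\Big)\Big]d\tau .$$

Here $\Theta_j$ is a multiple of a Fejér kernel, with Fourier transform at least $CQ_j$ and $\ell^1$ norm $\lesssim2^{-2j}$.

Define exponents $4<q_j<8$ by

$$\frac1{q_j}=\frac18+\sum_{i=0}^j\frac1{16(i+1)^2}.$$

The norm of $:\!W_\tau^2\!:$ with exponent $16(j+1)^2$ is $\lesssim2^j(j+1)^2$. Hölder's inequality gives

$$|Z_j^{\rm c}|_{q_j}\lesssim g2^{-j/2}\Big(1+\sum_{i<j}|Z_i^{\rm c}|_{q_i}\Big).$$

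By induction $\sum_j|Z_j^{\rm c}|_{q_j}\lesssim g$, so $\|Z\|_4\lesssim g$. ∎
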